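\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\fR{\mathfrak R}\def\fF{\mathfrak F}
\def\sE{\mathcal E}\def\sF{\mathcal F}\def\sG{\mathcal G}
\def\sK{\mathcal K}\def\sN{\mathcal N}\def\sP{\mathcal P}
\def\sS{\mathcal S}\def\sV{\mathcal V}\def\sZ{\mathcal Z}\def\sC{\mathcal C}
\def\D{\Delta}\def\G{\Gamma}\def\lam{\lambda}\def\one{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Spectral analysis on fractafolds]{Spectral analysis on fractafolds:\\ when a graph determines the spectrum}
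\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strichartz and Teplyaev expressed the spectral resolution of the Laplacian on a Sierpi\'nski fractafold through that of a graph Laplacian, outside a discrete exceptional set. We characterize the cells, and in particular the p.c.f.\ fractals, for which a theorem of this kind is true. The necessary and sufficient condition is that the Dirichlet-to-Neumann matrix of the cell traces an algebraic curve in projective space. The degree of the curve is the least number of states per vertex that the graph operator needs. Degree one includes all fully symmetric cells and all fractals with spectral decimation, and there we give an explicit unitary equivalence with no exceptional set. For the Sierpi\'nski gasket this yields the exact spectrum and all multiplicities. For the pentagasket the curve is transcendental, so the theorem fails.
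\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

A fractafold is assembled from copies of a compact fractal, with two copies meeting at each boundary point. In a fractal field any finite number of copies may meet. The assembly is recorded by a graph, and one would like to read the spectral theory of the space from that of the graph. For the Sierpi\'nski gasket this was done by spectral decimation \cite{FS}, in \cite{St03} for compact fractafolds and in \cite{T98} for blowups. Strichartz and Teplyaev \cite[Theorem 2.3]{ST} then treated all Sierpi\'nski fractafolds. With an explicit entire function $\fR$ and explicit discrete sets $\Sigma_\infty'\subset\Sigma_\infty$, their theorem reads
\begin{equation}\label{e-ST}
\fR^{-1}(\sigma(-\D_{\G_0}))\cup\Sigma_\infty'\ \subset\ \sigma(-\D)\ \subset\ \fR^{-1}(\sigma(-\D_{\G_0}))\cup\Sigma_\infty ,
\end{equation}
where $\G_0$ is the graph of junction points. Outside $\Sigma_\infty$ it also gives the spectral measure of $-\D$ as a pullback under $\fR$ of the spectral measure of $-\D_{\G_0}$. Three questions arise.
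\begin{itemize}
\item[(a)] Which exceptional points are in the spectrum, and what are their eigenspaces?
\item[(b)] Does the theorem extend to all p.c.f.\ fractals with spectral decimation, as is anticipated in \cite{ST}?
\item[(c)] Does it extend to all p.c.f.\ fractals? If not, to which ones?
\end{itemize}

We answer all three. The cell $K$ has a Dirichlet-to-Neumann matrix $M(z)$, which is meromorphic in the spectral parameter. Let $\deg K$ be the degree of the curve that $M(z)$ traces in projective space, with $\deg K=\infty$ if this curve is not algebraic. Our first main result, Theorem~\ref{thm-main}, answers (c). If $\deg K<\infty$, then both parts of the Strichartz--Teplyaev theorem hold on every fractal field, for an operator on $\G_0$ with a fixed number of vertices added in each cell. If $\deg K=\infty$, then even the right-hand inclusion in \eqref{e-ST} fails on some finite fractafold, whatever operator of this kind, meromorphic function and discrete set are chosen. Theorem~\ref{thm-count} makes this quantitative on fields, with no assumption on the form of the operator: $\deg K$ is exactly the number of states per vertex that are needed.

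The second main result, Theorem~\ref{thm-exact}, concerns degree one. It gives a unitary equivalence on the whole of $L^2$ and an equality for the spectrum, which answers (a). For self-similar fractals with equal time scalings, Proposition~\ref{prop-dec} shows that degree one is equivalent to spectral decimation. This answers (b) and supplies its converse.

The closest later work uses boundary triples. Br\"uning, Geyler and Pankrashkin \cite{BGP} matched the spectral types, and Pankrashkin \cite{Pa} proved unitary equivalence, in the gaps of the Dirichlet spectrum when the Weyl function is an affine function of a single operator. This covers our degree one case away from the exceptional set. The exceptional eigenspaces were found for equilateral metric graphs in \cite{Ca,LP}, and for edge substitutions of finite graphs in \cite{HW}. The abstract Plancherel problem posed in \cite{ST} was solved in \cite{LT}. The renormalization of $M$ by Schur complements is taken from the work of Sabot \cite{Sa}. What we add is the exceptional set for all cells of degree one, the reduction in every finite degree, and the converse statements, for which we know no precedent.

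Two examples end the paper. In Section~\ref{sec-SG} we show that an infinite connected Sierpi\'nski fractafold with cell graph $\G$ has
\[
\sigma(-\D)=\fR^{-1}(\sigma(-\D_\G))\cup\bigcup_{k\ge1}5^k\,\fR^{-1}\{3,5\}.
\]
This sharpens \eqref{e-ST} and makes a small correction to its left side. In Section~\ref{sec-PG} we prove that the pentagasket has infinite degree. It was noted in \cite{HSTZ} that no version of spectral decimation is known for this fractal, and our result explains why.

\section{Set-up results for fractal fields}

Inner products are linear in the first argument, and $\one=(1,\dots,1)$. A set is called discrete if it has no accumulation point in $\C$. Meromorphic functions are meromorphic on all of $\C$.

\subsection{Laplacian on the cell}
A \emph{cell} is a compact metric space $K$ with a Borel probability measure $\mu$, a boundary $\partial K=\{p_1,\dots,p_q\}$ with $q\ge2$, and a real, closed, densely defined, nonnegative form $(\sE,\sF)$ on $L^2(K,\mu)$. We assume that
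\begin{itemize}
\item[(K1)] $\sF$ embeds compactly in $L^2$, and $\sE(u,u)=0$ exactly for constant $u$;
\item[(K2)] the boundary values define a bounded map of $\sF$ onto $\C^q$, whose kernel $\sF_0$ is dense in $L^2$.
\end{itemize}
A connected p.c.f.\ self-similar set with a regular harmonic structure is a cell for any nonatomic measure of full support. Regularity is not needed if the measure is self-similar and the resistance and measure weights satisfy $r_j\mu_j<1$. See \cite[Chapter 3]{Ki}.

Let $A>0$ be the Dirichlet operator, defined by $(\sE,\sF_0)$. Its spectrum $\Sigma_D$ is discrete, with eigenprojections $\pi_\nu$. Let $h:\C^q\to\sF$ be the harmonic extension. Define real nonnegative matrices by
\[
\langle D\xi,\eta\rangle=\sE(h\xi,h\eta),\qquad G=h^*h,\qquad Q_\nu=h^*\pi_\nu h,
\]
with adjoints taken in $L^2$. Then $\ker D=\C\one$. Since $h\xi\notin\sF_0=\operatorname{Dom}A^{1/2}$ for $\xi\ne0$,
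\begin{equation}\label{e-Q}
\sum_\nu Q_\nu=G>0,\qquad \sum_\nu\nu\langle Q_\nu\xi,\xi\rangle=\infty\quad(\xi\neq0).
\end{equation}

\subsection{The eigenfunction extension map and the degree}
For $z\notin\Sigma_D$ put $\psi_z=h+z(A-z)^{-1}h$. Testing separately against $\sF_0$ and against harmonic functions gives
\begin{equation}\label{e-M}
(\sE-z)(\psi_z\xi,u)=-\langle M(z)\xi,u|_{\partial K}\rangle,\qquad
M(z)=-D+\sum_\nu\frac{z\nu}{\nu-z}\,Q_\nu ,
\end{equation}
for all $u\in\sF$. The symmetric matrix $M(z)$ is meromorphic. Its poles $\nu_1<\nu_2<\cdots$ are the points where $Q_\nu\ne0$, and they are simple and infinite in number. Moreover $M(z)<0$ for $z<0$, and
\begin{equation}\label{e-Im}
\frac{\im M(z)}{\im z}=\sum_\nu\frac{\nu^2}{|\nu-z|^2}\,Q_\nu\ \ge\ \frac{c\,G}{(1+|z|)^2},\qquad c>0 .
\end{equation}

For a real symmetric matrix $X$ write $g_X(z)=\tr XM(z)$. If $X>0$, then $g_X$ has a pole at every $\nu_n$ and increases between the poles. It has one simple zero $\zeta_n(X)$ in each interval $(\nu_{n-1},\nu_n)$, where $\nu_0=0$, and no other zeros in $\C$. Each $\zeta_n$ is a real analytic function of $X$.

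\begin{definition}
Let $\sZ$ be the Zariski closure of the points $[M(z)]$ in the projective space of complex symmetric matrices. The \emph{degree} $\deg K$ is the degree of $\sZ$ if $\sZ$ is a curve, and is $\infty$ otherwise.
\end{definition}

The variety $\sZ$ is irreducible, because meromorphic functions form a field. It is not a point, because $M(0)=-D$ and $M'(0)=G$ are not proportional. Thus $\deg K=1$ means that $M(z)$ stays in the span of $D$ and $G$.

\begin{example}\normalfont
Suppose that the symmetries of $(K,\mu,\sE)$ act doubly transitively on $\partial K$. Then $M(z)$ is a combination of $I$ and the all-ones matrix $J$, so $\deg K=1$. No self-similarity is needed, and the gasket with the Kusuoka measure is an example.

For the interval $[0,3]$ with boundary $\{0,1,3\}$ and $\sE(u,u)=\int|u'|^2d\mu$, the entries of $M$ are, up to a common factor, polynomials in $\cos\sqrt z$ that span all polynomials of degree at most $2$. This cell has degree two.
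\end{example}

\subsection{Underlying graphs, fields and fractafolds}
A \emph{gluing} $\G$ consists of finite or countable sets $C$ and $V$ and of maps $\iota_c:\{1,\dots,q\}\to V$ for $c\in C$. We require the number $d(v)$ of pairs $(c,i)$ with $\iota_c(i)=v$ to be finite and positive for each $v$. The \emph{fractal field} $\fF$ has one copy of $K$ for each $c$, with its point $p_i$ placed at $\iota_c(i)$. We allow $d$ to be unbounded and $\iota_c$ to be noninjective. The field is \emph{finite} if $C$ is finite. It is a \emph{fractafold} if $d\equiv2$, and then $\G$ is a $q$-regular graph with vertices $C$ and edges $V$, called the cell graph.

Give $\ell^2(V)$ the weight $d$. The map $f\mapsto(f\circ\iota_c)_c$ identifies it with a closed subspace $\sV$ of $\ell^2(C;\C^q)$. For a $q\times q$ matrix $X$, let $X^\G$ be the bounded operator on $\ell^2(V)$ with
\[
\langle X^\G f,g\rangle=\sum_c\langle X(f\circ\iota_c),g\circ\iota_c\rangle .
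\]

The operator $-\D$ on $L^2(\fF)=\ell^2(C;L^2(K))$ is defined by the closed form $\sum_c\sE(u_c,u_c)$, again written $\sE$, on the functions $u\in\ell^2(C;\sF)$ with boundary values in $\sV$. Functions supported in finitely many cells are a core for this form, so for the gasket we obtain the operator of \cite{ST}. Let $E$ be its spectral measure. Applying $A$, $\pi_\nu$ and $\psi_z$ in every cell gives operators $A_\fF$, $\Pi_\nu$ and $\Psi_z:\ell^2(V)\to L^2(\fF)$. The next lemma is Krein's formula (see \cite{BGP}).

\begin{lemma}\label{lem-Krein}
A point $z\notin\Sigma_D$ lies outside $\sigma(-\D)$ if and only if $M(z)^\G$ is invertible, and then
\[
(-\D-z)^{-1}=(A_\fF-z)^{-1}-\Psi_z\big(M(z)^\G\big)^{-1}\Psi_{\bar z}^* .
\]
\end{lemma}

\begin{proof}
Write elements of the form domain as $u=\Psi_zf+y$ and $u'=\Psi_{\bar z}f'+y'$ with $y,y'\in\ell^2(C;\sF_0)$. By \eqref{e-M},
\[
(\sE-z)(u,u')=-\langle M(z)^\G f,f'\rangle+(\sE-z)(y,y').
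\]
The operator $-\D-z$ is invertible exactly when this form identifies the form domain with its antidual. Inverting the two blocks gives the result.
\end{proof}

\subsection{Graph operators}
A \emph{decoration} is a pair $(\hat D,\hat N)$ of real symmetric matrices of some size $q+k$, with $k\ge0$ and $\hat N>0$. Given $\G$, add $k$ new vertices to each cell and define $\hat D^\G$ and $\hat N^\G$ on the enlarged vertex set as above. The \emph{graph operator} is
\[
T=(\hat N^\G)^{-1}\hat D^\G .
\]
It is bounded and self-adjoint for the inner product $\langle\hat N^\G\cdot,\cdot\rangle$. For instance, the probabilistic Laplacian on the level $m$ graph approximation of a p.c.f.\ field is a graph operator for every $m$.

Let $P_V$ be restriction to $V$, let $E_T$ be the spectral measure of $T$, and put
\[
\Omega(\cdot)=P_VE_T(\cdot)(\hat N^\G)^{-1}P_V^* .
\]
Let $S(w)$ be the Schur complement of $\hat D-w\hat N$ onto the first $q$ coordinates. It is defined for all but finitely many $w$. For these $w$ we may eliminate the new vertices cell by cell. Hence $w\notin\sigma(T)$ if and only if $S(w)^\G$ is invertible, and then
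\begin{equation}\label{e-S}
\big(S(w)^\G\big)^{-1}=\int\frac{d\Omega(t)}{t-w}.
\end{equation}

\section{General fractal fields and the main results}

\begin{theorem}\label{thm-main}
For any cell $K$ the following are equivalent.
\begin{itemize}
\item[(i)] $\deg K<\infty$.
\item[(ii)] There are a decoration, a discrete set $\Sigma$, and meromorphic functions $b$ and $\fR$, real on $\R$ and with $\fR$ nonconstant, such that on every fractal field
\begin{gather}
\sigma(-\D)\setminus\Sigma=\fR^{-1}(\sigma(T))\setminus\Sigma,\label{e-spec}\\
dE(\lam)=\frac1{b(\lam)\fR'(\lam)}\,\Psi_\lam\,d\Omega(\fR(\lam))\,\Psi_\lam^*\qquad\text{on }\R\setminus\Sigma.\label{e-res}
\end{gather}
\item[(iii)] There are a decoration, a discrete set $\Sigma$ and a nonconstant meromorphic function $\fR$ such that $\sigma(-\D)\subset\fR^{-1}(\sigma(T))\cup\Sigma$ on every finite fractafold.
\end{itemize}
If $\deg K=\kappa<\infty$, then {\rm(ii)} holds with $(\kappa-1)q$ new vertices in each cell.
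\end{theorem}

In \eqref{e-res}, $\Omega(\fR(\cdot))$ is the measure $B\mapsto\Omega(\fR(B))$ on each interval where $\fR$ is injective. The formula is to be tested on functions supported in finitely many cells. It then becomes a finite sum of scalar integrals, as in \cite{ST}.

\begin{theorem}\label{thm-count}
Let $\kappa$ be a positive integer. Then $\deg K\le\kappa$ if and only if there are a discrete set $\Sigma$ and a nonconstant meromorphic function $\fR$ with the following property: for every finite fractal field there is a matrix $T$ of size $\kappa|V|$ such that $\sigma(-\D)\subset\fR^{-1}(\sigma(T))\cup\Sigma$.
\end{theorem}

So \eqref{e-spec} holds on all fields with an operator on $\ell^2(V)$ itself exactly when $\deg K=1$. The two converses have different scopes. Theorem~\ref{thm-main} uses only fractafolds, but $T$ must come from a decoration. Theorem~\ref{thm-count} allows an arbitrary matrix, but uses fields with large $d$ and noninjective $\iota_c$.

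Both proofs rest on the lemmas that follow. The first is classical.

\begin{lemma}\label{lem-poly}
An entire function with $|F(z)|\le c(1+|z|)^l|\im z|^{-k}$ is a polynomial.
\end{lemma}

\begin{proof}
On the circle $|z|=r$ we have $|z^2-r^2|=2r|\im z|$. The maximum principle for $(z^2-r^2)^kF(z)$ therefore bounds $F$ by a fixed power of $r$ on $|z|\le r/2$.
\end{proof}

\begin{lemma}\label{lem-real}
Suppose $\deg K=\kappa<\infty$. There are a decoration with $k=(\kappa-1)q$ and meromorphic functions $b$ and $\fR$, real on $\R$, such that
\[
M(z)=-b(z)S(\fR(z)).
\]
Moreover $S=-Y/p$, where $p$ is a scalar polynomial and $Y$ is a matrix polynomial of degree $\kappa$ with positive definite leading coefficient.
\end{lemma}

\begin{proof}
The map $[M]$ extends holomorphically to $\C$ and lifts to the normalization of $\sZ$. By Picard's theorem the genus is $0$ or $1$.

Suppose it is $1$. Choose $X,X'>0$ with $g_X/g_{X'}$ nonconstant. Then $g_X/g_{X'}=\wp\circ f$, where $\wp$ is a nonconstant elliptic function and $f$ is entire. This quotient has no nonreal zeros, so $f(\C\setminus\R)$ misses a translate of a lattice. Bloch's theorem gives $|f'(z)|\le c/|\im z|$. By Lemma~\ref{lem-poly}, $f'$ is a polynomial, and it tends to $0$ along the imaginary axis. So $f$ is constant, a contradiction.

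Thus the genus is $0$. The curve is defined over $\R$ and has infinitely many real points, so it has a real rational parametrization. That is, $M(z)=n(z)Y(\fR(z))$, where $n$ and $\fR$ are meromorphic and real on $\R$, and $Y$ is a nowhere vanishing polynomial of degree $\kappa$ with real symmetric coefficients. Choose the parameter so that $\fR(-1)=\infty$. The leading coefficient $N$ of $Y$ is then proportional to $M(-1)$, and we may assume $N>0$.

For $X\ge0$, $X\ne0$, the polynomial $y_X=\tr XY$ has degree $\kappa$ and positive leading coefficient. We claim that its roots are real. By continuity we may assume that $X>0$ and that $y_X$ does not vanish at the values, at most two, omitted by $\fR$. Every root is then of the form $\fR(z)$. A nonreal $z$ would give $g_X(z)=0$, so $z$ is real, and so is the root.

We use the following fact (see \cite[Section 4]{MSS} and the references there). Take two polynomials of the same degree with positive leading coefficients. If all their convex combinations have only real roots, then they have a common interlacing. So the ordered roots of the $y_X$ satisfy $w_j(X)\le w_{j+1}(X')$ for all $X,X'$. We can therefore fix real numbers $\tau_j$ with
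\[
w_j(X)\le\tau_j\le w_{j+1}(X)\qquad\text{for all }X,\quad 1\le j<\kappa .
\]
They are distinct, since $\tau_j=\tau_{j+1}$ would force $Y(\tau_j)=0$. With $p(w)=\prod_j(w-\tau_j)$ we have the partial fraction expansion
\[
\frac{Y(w)}{p(w)}=wN-D_0+\sum_{j=1}^{\kappa-1}\frac{B_j}{\tau_j-w},\qquad B_j=-\frac{Y(\tau_j)}{p'(\tau_j)} .
\]
Now $(-1)^{\kappa-j}y_X(\tau_j)\ge0$ and $(-1)^{\kappa-j}p'(\tau_j)<0$. So $\tr XB_j\ge0$ for all $X\ge0$, which means $B_j\ge0$.

Let $\hat N=N\oplus I$. Let $\hat D$ have diagonal blocks $D_0,\tau_1I,\dots,\tau_{\kappa-1}I$, the blocks $B_j^{1/2}$ in its first row and column, and zeros elsewhere. Then $S=-Y/p$, and we take $b=n\cdot(p\circ\fR)$.
\end{proof}

\begin{lemma}\label{lem-chain}
Assume {\rm(iii)} of Theorem~\ref{thm-main}. If $i\ne j$ and $M_{ij}\not\equiv0$, then
\[
\phi_1=-\frac{M_{ii}+M_{jj}}{M_{ij}}\qquad\text{and}\qquad\phi_2=\frac{4M_{ii}M_{jj}}{M_{ij}^2}-2
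\]
are algebraic over the field $\C(\fR)$.
\end{lemma}

\begin{proof}
Consider two chains of cells $K_n$, $n\in\Z$. In the first, $p_j\in K_n$ is glued to $p_i\in K_{n+1}$. In the second, $K_{2n}$ and $K_{2n+1}$ are glued at their points $p_i$, while $K_{2n+1}$ and $K_{2n+2}$ are glued at their points $p_j$. Take two copies of either chain and glue each unused boundary point to its twin. This gives a periodic fractafold. Let $\G^{(L)}$ be its quotient by $L$ periods.

A function on $V$ that is odd under exchange of the copies vanishes at the twin points, and $M(z)^\G f=0$ holds at these points automatically. Along the first chain the equation is
\[
(M_{ii}+M_{jj})f_n+M_{ij}(f_{n-1}+f_{n+1})=0,
\]
and along the second it is
\[
2M_{ii}f_n+M_{ij}(f'_{n-1}+f'_n)=0,\qquad 2M_{jj}f'_n+M_{ij}(f_n+f_{n+1})=0 .
\]
Let $\phi$ be $\phi_1$ or $\phi_2$ accordingly. Looking for solutions proportional to $e^{2\pi\sqrt{-1}\,nk/L}$, we find that every $z\notin\Sigma_D$ with $\phi(z)=2\cos(2\pi k/L)$ is an eigenvalue of $-\D$ on $\G^{(L)}$. In particular it is real.

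We may assume that $\phi$ is nonconstant. By Picard's theorem it takes such a value in $(-2,2)$, necessarily at a real point. Hence on some interval $U$ there is a real analytic function $\lam(\theta)$ with
\[
\phi(\lam(\theta))=2\cos2\pi\theta
\]
that avoids $\Sigma$, $\Sigma_D$ and the poles of $\fR$. The function $w(\theta)=\fR(\lam(\theta))$ is nonconstant. By (iii), $w(k/L)$ is an eigenvalue of $T$ on $\G^{(L)}$ whenever $k/L\in U$.

Now decompose $T$ under the cyclic group. There is a polynomial $P$ in $w,\xi,\xi^{-1}$, independent of $L$, such that the eigenvalues of $T$ on $\G^{(L)}$ are the solutions of $P(w,\xi)=0$ with $\xi^L=1$. Since $\hat N>0$, the polynomial $P(\cdot,\xi)$ is not identically zero when $|\xi|=1$.

After shrinking $U$, the nonzero roots of $P(w(\theta),\cdot)$ have the form $e^{2\pi\sqrt{-1}\,\gamma_l(\theta)}$, $1\le l\le l_0$, with $\gamma_l$ analytic. We may also assume that each $\gamma_l$ either is affine or has all values of $\gamma_l''$ in a disc that does not contain $0$. For every $k/L\in U$ there is an $l$ with $L\gamma_l(k/L)\in\Z$.

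We use divided differences, in the manner of \cite{BP}. For large $L$ take $2l_0+1$ consecutive integers $k$ with $k/L\in U$. Three of them, $k_1,k_2,k_3$, share a branch $\gamma$. The second divided difference of $\gamma$ at the points $k_a/L$ equals
\[
L\sum_{a=1}^3\frac{L\gamma(k_a/L)}{\prod_{a'\ne a}(k_a-k_{a'})},
\]
so it is either zero or at least $L/(2l_0)^3$ in modulus. It is also an average of $\gamma''/2$. For large $L$ this forces $\gamma$ to be affine. Its slope
\[
s=\frac{L\gamma(k_2/L)-L\gamma(k_1/L)}{k_2-k_1}
\]
is rational. Also $s\ne0$, since otherwise $P(w(\theta),\xi)\equiv0$ for a fixed root of unity $\xi$.

Thus $e^{2\pi\sqrt{-1}\,s\theta}$ is algebraic over $\C(w)$, and therefore so is $2\cos2\pi\theta$. This gives a polynomial relation between $\phi$ and $\fR$ on an interval, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Assume (i) and apply Lemma~\ref{lem-real}. Let $\Sigma$ consist of $\Sigma_D$, the zeros and poles of $b$, the poles and critical points of $\fR$, and the points $\fR^{-1}(\tau_j)$. Lemma~\ref{lem-Krein} and \eqref{e-S} give \eqref{e-spec}. They also show that, for $f,g$ supported in finitely many cells,
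\[
\langle(-\D-z)^{-1}f,g\rangle=\langle(A_\fF-z)^{-1}f,g\rangle+\sum_{u,v\in V}\int\frac{c_{uv}(z)}{t-\fR(z)}\,d\langle\Omega(t)\delta_u,\delta_v\rangle .
\]
The sum is finite, and $c_{uv}(z)=(\Psi_{\bar z}^*f)(u)\overline{(\Psi_z^*g)(v)}/b(z)$ is holomorphic off $\Sigma$.

Let $U$ be a small disc centered at a point of $\R\setminus\Sigma$, such that $\fR$ is injective near $\bar U$. Real values $t\notin\fR(U\cap\R)$ lie outside $\fR(U)$, so they contribute a function holomorphic in $U$. For $t=\fR(\lam)$ with $\lam\in U\cap\R$, the difference
\[
\frac{c_{uv}(z)}{\fR(\lam)-\fR(z)}-\frac{c_{uv}(\lam)}{\fR'(\lam)(\lam-z)}
\]
is bounded and holomorphic in $z\in U$. Stieltjes inversion now gives \eqref{e-res} on $U\cap\R$. This proves (ii), and (ii) clearly implies (iii).

Assume (iii). If $i\ne j$ and $M_{ij}\not\equiv0$, then $M_{ii}/M_{ij}$ and $M_{jj}/M_{ij}$ are the roots of $x^2+\phi_1x+(\phi_2+2)/4$. By Lemma~\ref{lem-chain} they are algebraic over $\C(\fR)$. No diagonal entry of $M$ vanishes identically. The pairs with $M_{ij}\not\equiv0$ form a connected graph on $\{1,\dots,q\}$, because $\ker M(0)=\C\one$. So every ratio $M_{ij}/M_{11}$ is algebraic over $\C(\fR)$. The function field of $\sZ$ thus has transcendence degree one, which is (i).
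\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Suppose $\deg K\le\kappa$ and use $\Sigma$ and $\fR$ from the previous proof. On a finite field, $\fR$ maps $\sigma(-\D)\setminus\Sigma$ into the zeros of $\det Y(w)^\G$. This is a nonzero polynomial of degree at most $\kappa|V|$, so a diagonal matrix $T$ will do.

Conversely, assume that $\fR$ takes at most $\kappa|V|$ values on $\sigma(-\D)\setminus\Sigma$ for each finite field. Enlarge $\Sigma$ to contain $\Sigma_D$, the poles of $\fR$, and the zeros of $g_J=\langle M\one,\one\rangle$. Let $\sC$ be the set of matrices
\[
X=\sum_{\emptyset\ne I\subset\{1,\dots,q\}}n_I\,\one_I\one_I^{\mathsf T},\qquad n_I>0,
\]
where $\one_I$ is the indicator of $I$. The summands span the real symmetric matrices, so $\sC$ is an open convex cone of positive definite matrices.

Call $n$ \emph{flat} if $\zeta_n$ is constant on $\sC$. Equivalently, $M$ vanishes at a point of $(\nu_{n-1},\nu_n)$. The index $1$ is not flat, since $g_J>0$ on $(0,\nu_1)$.

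\smallskip\emph{Step 1. At most $\kappa$ of the functions $\fR\circ\zeta_n$, with $n$ not flat, are distinct on $\sC$.}
Suppose that $n_0,\dots,n_\kappa$ give distinct ones. These functions are analytic and nonconstant. So for $(X_0,\dots,X_\kappa)$ in a dense open subset of $\sC^{\kappa+1}$, the $(\kappa+1)^2$ points $\zeta_{n_i}(X_j)$ avoid $\Sigma$ and have distinct images under $\fR$. Choose such $X_j$ with rational coefficients $n_I$, and rescale them to make the coefficients integers.

We build a field with vertices $v_0,\dots,v_\kappa,o$. For each $j$ and $I$, take as many cells as the coefficient $n_I$ of $X_j$. Place their points $p_i$ at $v_j$ for $i\in I$, and at $o$ for $i\notin I$. Finally add $k$ cells with all boundary points at $o$.

In the matrix $\langle M(\lam)^\G\delta_u,\delta_v\rangle$, the block of the vertices $v_j$ is diagonal with entries $g_{X_j}(\lam)$. The only dependence on $k$ is a term $kg_J(\lam)$ in the entry $(o,o)$. So the determinant divided by $k$ converges to $g_J\prod_jg_{X_j}$ as $k\to\infty$. This limit changes sign at each point $\zeta_{n_i}(X_j)$. For large $k$, therefore, $-\D$ has an eigenvalue close to each of these points. Then $\fR$ takes at least $(\kappa+1)^2>\kappa(\kappa+2)=\kappa|V|$ values on $\sigma(-\D)\setminus\Sigma$, a contradiction.

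\smallskip\emph{Step 2. For each $X\in\sC$, the points $[M(\zeta_n(X))]$ with $n$ not flat number at most $\kappa$.}
Suppose $\fR\circ\zeta_n=\fR\circ\zeta_{n'}$, and put $\lam=\zeta_n(X)$ and $\lam'=\zeta_{n'}(X)$. On the convex set
\[
\{X'\in\sC:\tr X'M(\lam)=0\}
\]
we have $\zeta_n\equiv\lam$. On this set $\zeta_{n'}$ takes values in a fiber of $\fR$, which is discrete, so $\zeta_{n'}\equiv\lam'$. Hence $\tr X'M(\lam')$ vanishes on an open part of the hyperplane $\tr X'M(\lam)=0$. So $[M(\lam')]=[M(\lam)]$, and Step 1 gives the claim.

\smallskip\emph{Step 3. The Hilbert function of $\sZ$.}
Fix $m\ge1$. Choose $X_0,\dots,X_{m+1}\in\sC$ so that, for every $n$ that is not flat, the numbers $\zeta_n(X_j)$ are distinct. Almost every choice has this property. By Step 2 there are at most $\kappa(m+1)$ points $[M(\zeta_n(X_j))]$ with $n$ not flat and $1\le j\le m+1$. Let $P$ be a homogeneous polynomial of degree $m$ that vanishes at all of them, and set
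\[
F=\frac{P(M)\,g_{X_0}}{g_{X_1}\cdots g_{X_{m+1}}}.
\]

This function is entire. At a pole of $M$, the denominator has a pole of order exactly $m+1$ and the numerator one of order at most $m+1$. At a zero of $M$, the denominator vanishes to order exactly $m+1$ and the numerator to at least that order. All other zeros of the denominator are simple, and $P(M)$ vanishes there.

By \eqref{e-M} and \eqref{e-Im}, both $\|M(z)\|$ and $1/|g_{X_j}(z)|$ are at most $c(1+|z|)^2/|\im z|$. So $F$ is a polynomial by Lemma~\ref{lem-poly}. On the negative axis $M<0$, so $|g_{X_j}|\ge c\|M\|$ and $F$ is bounded there. Hence $F$ is constant. It vanishes at $\zeta_1(X_0)$, so $P(M)\equiv0$.

The Hilbert function of $\sZ$ is thus at most $\kappa(m+1)$ for every $m$. Therefore $\sZ$ is a curve of degree at most $\kappa$.
\end{proof}

\section{Cells of degree one}

\subsection{The exact spectral resolution}
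Suppose $\deg K=1$, and let $\sP$ be the span of $D$ and $G$. Fix a real positive definite $N\in\sP$. We can always take $N=G$, and $N=I$ for a doubly transitive cell. Write
\[
M=aN-bD,\qquad \fR=a/b,\qquad Q_\nu=\alpha_\nu N+\beta_\nu D,\qquad r_\nu(t)=\alpha_\nu+\beta_\nu t .
\]
Let $t_*$ be the largest eigenvalue of $N^{-1}D$. The graph operator $T=(N^\G)^{-1}D^\G$ acts on $\sG$, the space $\ell^2(V)$ with inner product $\langle N^\G\cdot,\cdot\rangle$, and $0\le T\le t_*$. Let $T'$ be its part in the open interval $(0,t_*)$.

Evaluate \eqref{e-Q} on eigenvectors of $N^{-1}D$ for $0$ and $t_*$, and interpolate linearly. This shows that for $t\in[0,t_*]$
\[
r_\nu(t)\ge0,\qquad 0<\sum_\nu r_\nu(t)<\infty,\qquad\sum_\nu\nu r_\nu(t)=\infty .
\]
For $0<t<t_*$ we have $r_\nu(t)>0$ at every pole of $M$. The function
\[
m_t(z)=a(z)-tb(z)=-t+\sum_\nu\frac{z\nu}{\nu-z}\,r_\nu(t)
\]
has simple zeros $0\le\Lambda_1(t)<\Lambda_2(t)<\cdots$, which alternate with its poles. On $(0,t_*)$ the function $\Lambda_n$ is continuous with values in $(\nu_{n-1},\nu_n)$. It may jump at the endpoints. Put
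\[
\omega_n(t)=m_t'(\Lambda_n(t))^{-1/2},\qquad
u_{n\nu}(t)=\frac{\nu\sqrt{r_\nu(t)}}{\nu-\Lambda_n(t)}\,\omega_n(t),
\]
with $u_{n\nu}(t)=0$ when $r_\nu(t)=0$. The functions $\Lambda_n$ and $\omega_n$ are bounded on $[0,t_*]$.

Since $\|\Pi_\nu\Psi_0f\|^2=\langle r_\nu(T)f,f\rangle_\sG$, the polar decomposition of $\Pi_\nu\Psi_0$ is $U_\nu r_\nu(T)^{1/2}$ for a partial isometry $U_\nu$. Define
\[
W_n=\sum_\nu U_\nu\,u_{n\nu}(T),\qquad\sN_\nu=\ran\Pi_\nu\cap(\ran\Psi_0)^\perp,\qquad\Sigma_F=\{z:M(z)=0\}.
\]
Thus $\sN_\nu$ consists of the cellwise Dirichlet eigenfunctions whose normal derivatives sum to zero at every vertex.

\begin{theorem}\label{thm-exact}
Let $\deg K=1$. On every fractal field the $W_n$ are isometries, and
\[
L^2(\fF)=\bigoplus_{n\ge1}W_n\sG\ \oplus\bigoplus_{\nu\in\Sigma_D}\sN_\nu,\qquad
-\D W_n=W_n\Lambda_n(T),\qquad-\D|_{\sN_\nu}=\nu .
\]
Hence, for every Borel set $B$,
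\begin{equation}\label{e-exact}
E(B)=\sum_nW_n\,1_B(\Lambda_n(T))\,W_n^*+\sum_{\nu\in B\cap\Sigma_D}(\Pi_\nu-U_\nu U_\nu^*).
\end{equation}
The spectrum is
\begin{equation}\label{e-exspec}
\sigma(-\D)=\fR^{-1}(\sigma(T'))\ \cup\ \Sigma_F\ \cup\bigcup_{\substack{t\in\{0,t_*\}\\ \ker(T-t)\ne0}}m_t^{-1}(0)\ \cup\ \{\nu:\sN_\nu\ne0\},
\end{equation}
and
\begin{equation}\label{e-dimN}
\dim\sN_\nu=|C|\,(\rank\pi_\nu-\rank Q_\nu)+\dim\big(\ell^2(C;\ran Q_\nu)\cap\sV^\perp\big).
\end{equation}
\end{theorem}

We use the convention $\infty\cdot0=0$. The proof needs one fact about scalar functions.

\begin{lemma}\label{lem-onb}
For each $t\in[0,t_*]$, the vectors $(u_{n\nu}(t))_\nu$, $n\ge1$, form an orthonormal basis of $\ell^2(\{\nu:r_\nu(t)>0\})$.
\end{lemma}

\begin{proof}
The vector $e=(\sqrt{r_\nu})$ lies in this space, and $\sum\nu e_\nu^2=\infty$. On the vectors $u=ce+y$ with $\sum\nu|y_\nu|^2<\infty$, consider the form $t|c|^2+\sum\nu|y_\nu|^2$. It is closed and its domain embeds compactly, so its eigenvectors are complete. The eigenvalue equations are
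\[
(\nu-\lam)u_\nu=c\nu\sqrt{r_\nu},\qquad tc=\lam\sum_\nu u_\nu\sqrt{r_\nu}.
\]
If $c=0$, the first equation confines $u$ to $\nu=\lam>0$, and the second gives $u=0$. If $c=1$, they say that $\lam$ is not a pole of $m_t$, that $u_\nu=\nu\sqrt{r_\nu}/(\nu-\lam)$, and that $m_t(\lam)=0$. In that case $\|u\|^2=m_t'(\lam)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
The ranges of the $U_\nu$ are mutually orthogonal, and $U_\nu^*U_\nu=1_{\{r_\nu>0\}}(T)$. By Lemma~\ref{lem-onb}, the matrix $(u_{n\nu}(t))$ has orthonormal rows and columns. The functional calculus then gives
\[
W_n^*W_k=\delta_{nk}I,\qquad\sum_nW_nW_n^*=\sum_\nu U_\nu U_\nu^* .
\]
Since $\Pi_\nu-U_\nu U_\nu^*$ is the projection onto $\sN_\nu$, this proves the orthogonal decomposition.

For $f\in\sG$ put $u=W_nf$, $u'=W_n\Lambda_n(T)f$ and $g=\omega_n(T)f$. The identity $u_{n\nu}-\sqrt{r_\nu}\,\omega_n=\Lambda_nu_{n\nu}/\nu$ shows that
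\[
u=\Psi_0g+A_\fF^{-1}u'.
\]
So $u$ lies in the form domain, and $\sE(u,y)=\langle u',y\rangle$ for $y\in\ell^2(C;\sF_0)$. The equation $m_t(\Lambda_n(t))=0$ says that $\sum_\nu\Lambda_nu_{n\nu}\sqrt{r_\nu}=t\omega_n$. Hence, for $g'\in\sG$,
\[
\langle u',\Psi_0g'\rangle=\langle Tg,g'\rangle_\sG=\sE(u,\Psi_0g').
\]
Thus $-\D u=u'$. If $\varphi\in\sN_\nu$, then $\sE(\varphi,\cdot)$ and $\nu\langle\varphi,\cdot\rangle$ agree on $\ell^2(C;\sF_0)$ and both vanish on $\ran\Psi_0$. So $-\D\varphi=\nu\varphi$, and \eqref{e-exact} follows.

Let $0<t<t_*$. At a pole of $M$, the function $m_t=b(\fR-t)$ has a pole while $b$ has at most a simple pole, so $\fR\ne t$ there. At the other points $a$ and $b$ are finite. Therefore
\[
m_t^{-1}(0)=\fR^{-1}(t)\cup\Sigma_F .
\]
The spectrum of $\bigoplus_n\Lambda_n(T')$ is the closure of the union of these sets over $t\in\sigma(T')\cap(0,t_*)$. These $t$ are dense in $\sigma(T')$, and $\fR$ is continuous and open. So the closure is $\fR^{-1}(\sigma(T'))\cup\Sigma_F$, unless $T'$ acts on the zero space. An eigenvalue $t\in\{0,t_*\}$ of $T$ contributes $m_t^{-1}(0)$, which also contains $\Sigma_F$. This proves \eqref{e-exspec}.

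Finally, $\varphi\in\ran\Pi_\nu$ lies in $\sN_\nu$ exactly when $(h^*\varphi_c)_c\perp\sV$. Since $h^*$ maps $\ran\pi_\nu$ onto $\ran Q_\nu$, we obtain \eqref{e-dimN}.
\end{proof}

\subsection{Spectral decimation}
Let $K=\bigcup_jF_jK$ be a p.c.f.\ self-similar set with a harmonic structure and a self-similar measure. Assume that $r_j\mu_j=\rho^{-1}<1$ for all $j$. For a symmetric matrix $X$, assemble the matrices $r_j^{-1}X$ on the level one vertices, and let $\sS(X)$ be the Schur complement onto $\partial K$. The map $\sS$ is rational and homogeneous of degree one. It is holomorphic near $\pm D$, and $\sS(D)=D$.

For $z<0$, the number $-\langle M(z)\xi,\xi\rangle$ is the minimum of $(\sE-z)(u,u)$ over $u$ with boundary values $\xi$. Also
\[
(\sE-\rho z)(u,u)=\sum_jr_j^{-1}(\sE-z)(u\circ F_j,u\circ F_j).
\]
Minimizing first inside the small cells gives, as in \cite{Sa},
\begin{equation}\label{e-ren}
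M(\rho z)=\sS(M(z)).
\end{equation}

We say that $K$ \emph{admits spectral decimation} if there are a real $N>0$ and rational functions $\phi,R$ with
\[
\sS(D-wN)=\phi(w)(D-R(w)N).
\]
For diagonal $N$ this is the usual Schur complement condition \cite{Sh,MT,HSTZ}.

\begin{proposition}\label{prop-dec}
Such a fractal admits spectral decimation if and only if $\deg K=1$.
\end{proposition}

\begin{proof}
If $\deg K=1$, then $M=-b(D-\fR G)$, and $\fR$ maps a neighborhood of $0$ onto a neighborhood of $0$. By \eqref{e-ren}, $\sS(D-wG)$ lies in the span of $D$ and $G$ for small $w$. Its coefficients are rational in $w$, so $K$ admits spectral decimation.

Conversely, let $\sP$ be the span of $D$ and $N$. By homogeneity, $\sS$ maps a neighborhood of $-D$ in $\sP$ into $\sP$. Its derivative at $-D$ is
\[
\sS'X=\rho\sum_j\mu_jA_j^{\mathsf T}XA_j,\qquad A_j\xi=(h\xi)\circ F_j|_{\partial K},
\]
and $\sS'\sP\subset\sP$. The entries of $\rho^{-k}(\sS')^kX$ are Riemann sums over the cells of level $k$. Harmonic functions are uniformly continuous, so
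\[
\rho^{-k}(\sS')^kX\to\langle X\one,\one\rangle G .
\]
Taking $X=N$ shows that $G\in\sP$. The limit also shows that $\sS'$ has spectral radius $\rho$.

Write $M(z)=\sum M_kz^k$ near $0$. We know that $M_0,M_1\in\sP$. Suppose $k\ge2$ and $M_0,\dots,M_{k-1}\in\sP$. By \eqref{e-ren}, $(\rho^k-\sS')M_k$ is the coefficient of $z^k$ in $\sS(\sum_{l<k}M_lz^l)$, so it lies in $\sP$. The operator $\rho^k-\sS'$ is invertible and preserves $\sP$. Hence $M_k\in\sP$, and by induction $\deg K=1$.
\end{proof}

\section{The Sierpi\'nski gasket}\label{sec-SG}

We normalize the Laplacian as in \cite{ST}, so that $D=\frac23(3I-J)$, and we take $N=\frac13I$. Then $t_*=6$ and $T$ is four times the probabilistic Laplacian on $\G_0$. On a fractafold, $T=-\D_{\G_0}$. Computing on $\C\one$ and on $\one^\perp$ gives
\[
\sS(D-wN)=\frac{1-w/6}{(1-w/2)(1-w/5)}\,(D-R(w)N),\qquad R(w)=w(5-w).
\]
By \eqref{e-ren}, $\fR(5z)=R(\fR(z))$. Also $\fR(0)=0$ and $\fR'(0)=b(0)=1$, so $\fR$ is the entire function of \cite{ST}. With $\lam_k=\fR(5^{-k}\lam)$, iteration yields
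\[
b(\lam)=\prod_{k\ge1}\frac{1-\lam_k/6}{(1-\lam_k/2)(1-\lam_k/5)},\qquad\fR(\lam)=\lam\prod_{k\ge1}(1-\lam_k/5).
\]
Since $\fR'(\lam)=\prod_{k\ge1}(1-2\lam_k/5)$, the factor $1/(b\fR')$ in \eqref{e-res} is the infinite product that appears in \cite[Theorem 2.3]{ST}. Using $1-\lam_{k-1}/6=(1-\lam_k/2)(1-\lam_k/3)$, we get
\begin{equation}\label{e-m06}
m_0(\lam)=\frac{\lam}{1-\lam_1/2}\prod_{k\ge2}(1-\lam_k/3),\qquad
m_6(\lam)=-6\prod_{k\ge1}\frac{1-\lam_k/3}{1-\lam_k/5}.
\end{equation}

Put $Z_j^k=5^k\fR^{-1}(j)=\{\lam:\lam_k=j\}$. No forward $R$-iterate of $2$, $3$ or $5$ lies in $\{2,3,5\}$. So the sets $Z_2^1$, $Z_3^k$, $Z_5^k$ with $k\ge1$ are disjoint, and nothing cancels in \eqref{e-m06}. Their union is the set $\Sigma_\infty$ of \cite{ST}, and $\Sigma_\infty'=\bigcup_{k\ge2}(Z_3^k\cup Z_5^k)$. Define
\[
\sK_2=\ell^2(C;\C\one)\cap\sV^\perp,\qquad\sK_3=\ker(T-6),\qquad\sK_5=\ell^2(C;\one^\perp)\cap\sV^\perp .
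\]

\begin{proposition}\label{prop-SG}
On any Sierpi\'nski fractal field, $\sigma(-\D)$ is the union of $\fR^{-1}(\sigma(T'))$, $\Sigma_\infty'$, the sets $Z^1_j$ with $\sK_j\ne0$, and the point $0$ if $\ker T\ne0$. At the points of $\Sigma_\infty$,
\[
\dim\ker(-\D-\lam)=\begin{cases}
\dim\sK_2,&\lam\in Z_2^1,\\
\dim\sK_3,&\lam\in Z_3^1,\\
|V|+\frac12(3^{k-1}-3)|C|,&\lam\in Z_3^k,\ k\ge2,\\
\dim\sK_5+\frac12(3^{k-1}-1)|C|,&\lam\in Z_5^k,\ k\ge1.
\end{cases}
\]
\end{proposition}

\begin{proof}
By \eqref{e-m06}, $\Sigma_F=\bigcup_{k\ge2}Z_3^k$, while $m_0^{-1}(0)=\{0\}\cup\Sigma_F$ and $m_6^{-1}(0)=Z_3^1\cup\Sigma_F$. The poles in \eqref{e-m06} show that $\ran Q_\nu=\C\one$ on $Z_2^1$, that $\ran Q_\nu=\one^\perp$ on each $Z_5^k$, and that $Q_\nu=0$ elsewhere.

By \cite{FS}, the Dirichlet eigenvalues are the points of $Z_2^1$, of $Z_5^k$ for $k\ge1$, and of $Z_3^k$ for $k\ge3$. Their multiplicities are $1$, $\frac12(3^{k-1}+3)$ and $\frac12(3^{k-1}-3)$ respectively. Now apply Theorem~\ref{thm-exact}. A point of $\Sigma_F$ is a zero of every $m_t$, so it receives a full copy of $\sG$. A point of $Z_3^1$ is a zero only of $m_6$. The points of $Z_2^1$ and $Z_5^k$ are zeros of no $m_t$.
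\end{proof}

For compact fractafolds this recovers the multiplicities of \cite{St03}. In the infinite case the answer is simpler. For related results on discrete line graphs see \cite{Shi}.

\begin{theorem}\label{thm-SG}
Let $\fF$ be an infinite connected Sierpi\'nski fractafold with cell graph $\G$, and put $\Sigma_*=\bigcup_{k\ge1}5^k\fR^{-1}\{3,5\}$. Then $-\D$ is unitarily equivalent to
\[
\bigoplus_\Lambda\Lambda(-\D_\G)\ \oplus\bigoplus_{\lam\in\Sigma_*}\lam I_{\ell^2(\mathbb N)},
\]
where $\Lambda$ runs over the branches of $\fR^{-1}$ on $(0,6)$. In particular,
\[
\sigma(-\D)=\fR^{-1}(\sigma(-\D_\G))\cup\Sigma_* .
\]
Two such fractafolds have unitarily equivalent Laplacians if and only if their cell graphs do.
\end{theorem}

\begin{proof}
For a function $g$ on $C$, let $S_1g(v)$ be the sum of $g$ over the two ends of the edge $v$. With unweighted norms, $S_1^*S_1=6+\D_\G$ and $S_1S_1^*=6-T$, as in \cite[Lemma 3.2]{ST}. Elements of $\ker S_1\cong\sK_2$ and of $\ker T$ have constant modulus, so both spaces are zero. The polar decomposition of $S_1$ shows that $T'$ is unitarily equivalent to $-\D_\G$.

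The space $\sK_3$ consists of the $\ell^2$ functions on the edges of $\G$ that sum to zero at each vertex. The space $\sK_5$ consists of the divergence-free $\ell^2$ flows on $\G$. We claim that both are infinite dimensional. A finite connected subgraph with $e$ edges and $n$ vertices supports at least $e-n$ independent elements of each. So the claim holds if $e-n$ is unbounded.

Otherwise, choose a subgraph that maximizes $e-n$. Any component of its complement has no cycle and is attached by a single edge, so it is a full binary tree. Pick a vertex of such a tree and put $1$ and $-1$ on the two edges to its children. In each later generation multiply by $-\frac12$ for $\sK_3$, or by $\frac12$ for a flow directed away from the root. The result is square summable. There are infinitely many disjoint subtrees, so the claim follows.

By Proposition~\ref{prop-SG}, every point of $\Sigma_*$ has infinite multiplicity and no point of $Z_2^1$ is an eigenvalue. On $(0,6)$, each $\Lambda_n$ is either a branch of $\fR^{-1}$ or a constant in $\Sigma_F\subset\Sigma_*$. Theorem~\ref{thm-exact} now gives the unitary equivalence and the spectrum. Finally, $\Lambda_1$ maps $(0,6)$ bijectively onto an interval that carries no spectrum of the other summands. So $-\D_\G$ can be recovered from $-\D$.
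\end{proof}

\begin{remark}\normalfont
The upper bound in \eqref{e-ST} is attained on these fractafolds exactly when $6\in\sigma(-\D_\G)$. Otherwise the spectrum is that bound with $Z_2^1$ removed. Since $6$ is always an eigenvalue on $\G_0$ and $Z_2^1\subset\fR^{-1}(6)$, the set $Z_2^1$ must then be removed from the lower bound too. This happens for the $3$-regular tree. Note also that $\sK_3\ne0$ for the ladder, contrary to a statement in \cite[Example 5.2]{ST}: alternate signs around one square.
\end{remark}

\section{The pentagasket}\label{sec-PG}

Let $K$ be the pentagasket, with its five corners $p_1,\dots,p_5$ in cyclic order as boundary. We use the symmetric harmonic structure and the standard measure \cite{ASST}. All off-diagonal entries of $D$ are negative, and \eqref{e-ren} holds. The small cell $F_jK$ contains $p_j$, and it meets its two neighbors at the junctions $F_j(p_{j\pm2})$.

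\begin{theorem}\label{thm-PG}
The pentagasket has infinite degree. Hence, for any decoration, nonconstant meromorphic function $\fR$ and discrete set $\Sigma$, the inclusion $\sigma(-\D)\subset\fR^{-1}(\sigma(T))\cup\Sigma$ fails on some finite pentagasket fractafold.
\end{theorem}

\begin{proof}
For $s>0$, symmetry shows that $-M(-s)$ has a common diagonal entry $\delta(s)$, the entry $-\delta x(s)$ on the sides of the pentagon, and the entry $-\delta y(s)$ on its diagonals. Positivity on $\one$ gives $2x+2y<1$.

Suppose $x,y>0$ at $s$. Then the Schur complement in \eqref{e-ren} has a convergent expansion in paths. Up to a common positive factor, each off-diagonal entry of $M(-\rho s)$ is a sum over the level one paths that join the two corners and visit no corner in between. The weight of a path is the product of $x$ or $y$ over its steps, with a factor $\frac12$ for each visit to a junction. So $x,y>0$ at $\rho s$. They are positive for small $s$, and hence for all $s$.

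By \eqref{e-Q} and \eqref{e-M}, $\delta(s)\to\infty$ as $s\to\infty$. For $i\ne j$ the maximum principle gives
\[
M_{ij}(-s)=-D_{ij}-s\langle\psi_{-s}e_j,he_i\rangle\le-D_{ij}.
\]
Thus $\alpha=-\log x$ and $\beta=-\log y$ tend to $\infty$.

For large $s$, erasing loops shows that each path sum is within a bounded factor of its largest term. The diagonal entry of the Schur complement, divided by the common factor, tends to $1$. Give the sides of each small pentagon length $\alpha$ and its diagonals length $\beta$. Inside a small cell, the distance from the corner to either junction is $\min(\beta,2\alpha)$. The distance between the two junctions, avoiding the corner, is $\min(\alpha,3\beta)$. Adjacent corners are joined through one junction, while a path between nonadjacent corners must also cross a cell. Therefore
\begin{equation}\label{e-trop}
\begin{aligned}
\alpha(\rho s)&=2\min(\beta(s),2\alpha(s))+O(1),\\
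\beta(\rho s)&=\alpha(\rho s)+\min(\alpha(s),3\beta(s))+O(1).
\end{aligned}
\end{equation}

Suppose $\deg K<\infty$. Then $P(x,y)\equiv0$ for some nonzero polynomial $P$. For every $s$, the largest term of $P$ is comparable to another term. So $\beta/\alpha$ approaches a finite set of positive rational numbers as $s\to\infty$. By continuity it converges to one of them, say $k$. From \eqref{e-trop},
\[
k=1+\frac{\min(1,3k)}{2\min(k,2)} .
\]
This forces $k>1$, then $k<\frac32$, and then $2k^2-2k-1=0$. Hence $k=(1+\sqrt3)/2$, which is irrational. So $\deg K=\infty$, and the last assertion follows from Theorem~\ref{thm-main}.
\end{proof}

\begin{thebibliography}{HSTZ}

\bibitem[ASST]{ASST} B.~Adams, S.~A.~Smith, R.~S.~Strichartz and A.~Teplyaev, \emph{The spectrum of the Laplacian on the pentagasket}, Fractals in Graz 2001, Birkh\"auser, 2003, 1--24.

\bibitem[BP]{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

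\bibitem[BGP]{BGP} J.~Br\"uning, V.~Geyler and K.~Pankrashkin, \emph{Spectra of self-adjoint extensions and applications to solvable Schr\"odinger operators}, Rev. Math. Phys. 20 (2008), 1--70.

\bibitem[Ca]{Ca} C.~Cattaneo, \emph{The spectrum of the continuous Laplacian on a graph}, Monatsh. Math. 124 (1997), 215--235.

\bibitem[FS]{FS} M.~Fukushima and T.~Shima, \emph{On a spectral analysis for the Sierpinski gasket}, Potential Anal. 1 (1992), 1--35.

\bibitem[HSTZ]{HSTZ} K.~Hare, B.~Steinhurst, A.~Teplyaev and D.~Zhou, \emph{Disconnected Julia sets and gaps in the spectrum of Laplacians on symmetric finitely ramified fractals}, arXiv:1105.1747.

\bibitem[HW]{HW} T.~Hirschler and W.~Woess, \emph{The spectra of graph substitutions}, arXiv:2507.21733.

\bibitem[Ki]{Ki} J.~Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.

\bibitem[LP]{LP} D.~Lenz and K.~Pankrashkin, \emph{New relations between discrete and continuous transition operators on (metric) graphs}, arXiv:1305.7491.

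\bibitem[LT]{LT} D.~Lenz and A.~Teplyaev, \emph{Expansion in generalized eigenfunctions for Laplacians on graphs and metric measure spaces}, arXiv:1310.5650.

\bibitem[MT]{MT} L.~Malozemov and A.~Teplyaev, \emph{Self-similarity, operators and dynamics}, Math. Phys. Anal. Geom. 6 (2003), 201--218.

\bibitem[MSS]{MSS} A.~Marcus, D.~Spielman and N.~Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. 182 (2015), 307--325.

\bibitem[Pa]{Pa} K.~Pankrashkin, \emph{Unitary dimension reduction for a class of self-adjoint extensions with applications to graph-like structures}, arXiv:1109.0712.

\bibitem[Sa]{Sa} C.~Sabot, \emph{Spectral properties of self-similar lattices and iteration of rational maps}, M\'em. Soc. Math. Fr. 92 (2003).

\bibitem[Sh]{Sh} T.~Shima, \emph{On eigenvalue problems for Laplacians on p.c.f.\ self-similar sets}, Japan J. Indust. Appl. Math. 13 (1996), 1--23.

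\bibitem[Shi]{Shi} T.~Shirai, \emph{The spectrum of infinite regular line graphs}, Trans. Amer. Math. Soc. 352 (2000), 115--132.

\bibitem[St]{St03} R.~S.~Strichartz, \emph{Fractafolds based on the Sierpi\'nski gasket and their spectra}, Trans. Amer. Math. Soc. 355 (2003), 4019--4043.

\bibitem[ST]{ST} R.~S.~Strichartz and A.~Teplyaev, \emph{Spectral analysis on infinite Sierpi\'nski fractafolds}, J. Anal. Math. 116 (2012), 255--297. Numbering as in arXiv:1011.1049.

\bibitem[Te]{T98} A.~Teplyaev, \emph{Spectral analysis on infinite Sierpi\'nski gaskets}, J. Funct. Anal. 159 (1998), 537--567.

\end{thebibliography}

\end{document}
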